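\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Sobolev inequalities, the Weyl tensor and the mass]{Sharp Sobolev inequalities involving the Weyl tensor and the mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be a closed Riemannian manifold of dimension $N\geq3$, $W$ its Weyl tensor, $Q$ the quadratic form of its conformal Laplacian, $p=\frac{2N}{N-2}$, and $S$ the Euclidean Sobolev constant. We prove that
$$S|u|_p^2\leq Q(u)+K_N|Wu|_{\frac{2N}{N+2}}^2+A|u|_1^2$$
on $H^1(M)$, where $K_N$ depends only on $N$ and vanishes for $N\leq5$. For $N\geq6$ we also prove an inequality in which the Weyl term has an explicit optimal coefficient. When $Q$ is positive, and $N\leq5$ or $g$ is locally conformally flat, we prove an inequality involving the mass of the Green function, again with optimal coefficient. This answers two questions of Y.Y.\ Li and T.\ Ricciardi.
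\end{abstract}

\maketitle

\section{Introduction}

Let $N\geq3$, $(M,g)$ be a smooth, closed, connected Riemannian manifold of dimension $N$, $p=\frac{2N}{N-2}$, $r=\frac{2N}{N+2}$ and $c_N=\frac{N-2}{4(N-1)}$. We write $R$ for the scalar curvature, $W$ for the Weyl tensor, $|\cdot|_q$ for the norm of $L^q(M)$, and
$$Q(u)=\int_M\left(|\nabla u|^2+c_NRu^2\right)dv_g .$$
The largest $S$ for which $S\|u\|_{L^p}^2\leq\|\nabla u\|_{L^2}^2$ holds on $\R^N$ was found by Aubin \cite{A1} and Talenti \cite{T}.

Hebey and Vaugon \cite{HV} showed that the same constant is admissible on $M$ if a multiple of $|u|_2^2$ is added on the right. Li and Ricciardi \cite{LR} identified the role of the scalar curvature. They proved that, for $N\geq6$,
\begin{equation}\label{lr1}
S|u|_p^2\leq Q(u)+A|u|_r^2 ,
\end{equation}
and that, on locally conformally flat manifolds,
\begin{equation}\label{lr2}
S|u|_p^2\leq Q(u)+A|u|_1^2 .
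\end{equation}

In these inequalities the rest of the geometry is hidden in the constant $A$. Yet the solution of the Yamabe problem shows what pushes $Q(u)/|u|_p^2$ below $S$ along suitable test functions: the Weyl tensor in the work of Aubin \cite{A2}, and the mass in the work of Schoen \cite{S1}. Accordingly, Li and Ricciardi posed two problems. Question~0.1 of \cite{LR} asks for Sobolev inequalities involving global geometric quantities, such as the mass, when $3\leq N\leq5$ or $g$ is locally conformally flat. Question~0.2 asks for refinements of (\ref{lr1}) involving the Weyl tensor.

We answer both questions. Theorem~\ref{t1} is a single inequality, with a Weyl term whose coefficient depends only on $N$. It contains (\ref{lr1}) and (\ref{lr2}), and it extends (\ref{lr2}) to all manifolds of dimension at most five. Theorems~\ref{t2} and \ref{t3} give optimal coefficients. For $|u|_p=1$ and $N\geq8$, the first of them reads
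$$S\leq Q(u)+\frac{N(N-4)c_N^2}{12(N-6)S}\left(\int_M|W|u^2\right)^2+A|u|_{\frac{2N}{N+4}}^2 .$$
The second states that, in the situation of Question~0.1 and for $Q$ positive, every conformal metric $\hat g$ of unit volume satisfies
$$S\leq c_N\int_MR_{\hat g}\,dv_{\hat g}+S^2\left(\int_M\sqrt{m_{\hat g}}\,dv_{\hat g}\right)^2+A\left(\int_M\sqrt{m_{\hat g}}\,dv_{\hat g}\right)^{2+\frac2{N-2}},$$
where $m_{\hat g}$ is the mass function and $A$ depends only on the conformal class.

The proofs are by contradiction. If an inequality fails for every $A$, we obtain a sequence which concentrates at one point. We write its terms as a bubble plus an error, and bound the energy from below by means of the nondegeneracy of the bubble. Two points need care. Near a zero of $W$, the energy of the bubble has to be controlled by $W$ itself, uniformly in the center and in the scale. In the case of the mass, the error contributes to the energy at the same order as the bubble, and its leading part has to be computed. We do not use an Euler equation or pointwise bounds for the sequence.

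Arguments by contradiction of this kind are found in \cite{HV}, \cite{LZ} and \cite{LR}. For the Neumann problem, lower bounds based on nondegeneracy were obtained by Adimurthi, Pacella and Yadava \cite{APY}, and remainders built from quotients of norms were used by Gir\~ao \cite{G}. We rely on the spectral analysis of Bianchi and Egnell \cite{BE} and Rey \cite{Re}, on P.L.\ Lions \cite{Li}, and on the coordinates of Lee and Parker \cite{LP}. The expansions along test functions go back to \cite{A2} and \cite{S1}; see also Esposito, Pistoia and V\'etois \cite{EPV}. The algebraic fact in the Appendix appears in Brendle \cite{Br}. Druet, Hebey and Vaugon \cite{DHV} studied $L^1$ remainders without the curvature term, and proved that they are admissible for $N=3$. Other related inequalities are due to Jin and Xiong \cite{JX}, Carletti and Robert \cite{CR}, and Frank, Jin, Wang and Xiong \cite{FJWX}.

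Section~2 contains the definitions and the statements. In Section~3 we analyze concentrating sequences whose energy is below $S$. The theorems are proved in Section~4. The Appendix contains the curvature estimate needed near the zeros of $W$.

\section{The functionals and their conformal invariance}

Integrals with no domain or measure indicated are over $M$, with respect to $dv_g$. We set $\|u\|^2=|\nabla u|_2^2+|u|_2^2$, $|W|^2=W_{ijkl}W^{ijkl}$,
$$L=-\Delta_g+c_NR\qquad\mbox{and}\qquad D(u)=Q(u)-S|u|_p^2 .$$
The letters $K$ and $\kappa$ denote positive constants which depend only on $N$. The letters $C$ and $c$ denote positive constants which may depend on $(M,g)$.

Let $U$ be the positive multiple of $(1+|y|^2)^{-\frac{N-2}2}$ with $\int_{\R^N}U^p=1$, and let $U_\eps(y)=\eps^{-\frac{N-2}2}U(y/\eps)$. Then $-\Delta U_\eps=SU_\eps^{p-1}$. We write $\rho=|y|$ and
$$\beta=\beta(\eps):=S\int_{\R^N}U_\eps^{p-1}.$$
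Thus $\beta$ is a constant multiple of $\eps^{\frac{N-2}2}$. If $\Gamma$ is the fundamental solution of $-\Delta$ on $\R^N$, then $U_\eps/\Gamma\to\beta$ as $\rho\to\infty$.

We recall the conformal normal coordinates of \cite[Theorem~5.1]{LP}. For each $x\in M$ there is a smooth $\varphi_x>0$, with $\varphi_x(x)=1$, such that the metric $g_x=\varphi_x^{p-2}g$ and its scalar curvature $R_x$ satisfy
\begin{equation}\label{cnc}
\det g_x=1+O(\rho^{2N}),\qquad R_x=O(\rho^2),\qquad \Delta R_x(0)=-\tfrac16|W(x)|^2
\end{equation}
in $g_x$-normal coordinates $y$ centered at $x$. The construction prescribes a Taylor polynomial of $\varphi_x$ in terms of the curvature and its derivatives at $x$. Hence $\varphi_x$ can be chosen to depend smoothly on $x$, and all the estimates below are uniform in $x$.

Suppose that $L$ is positive, and that $N\leq5$ or $g$ is locally conformally flat. In these coordinates the Green function of $L$ with pole at $x$ satisfies
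$$G_x/\varphi_x=\Gamma+m(x)+o(1)\qquad\mbox{as }\rho\to0 .$$
The number $m(x)$ is the \emph{mass}. Up to a positive dimensional factor it is the ADM mass of $G_x^{p-2}g$ (see \cite{LP}). By the positive mass theorem \cite{SY1,SY2,S2}, $m>0$ everywhere unless $(M,g)$ is conformally diffeomorphic to the round sphere, in which case $m\equiv0$.

We consider the following functionals on $H^1(M)\setminus\{0\}$, which are homogeneous of degree zero:
$$\tau(u):=\frac{\int|W|u^2}{|u|_p^2},\qquad \mu(u):=\frac{\int\sqrt m\,|u|^{p-1}}{|u|_p^{p-1}} .$$
If $\hat g=\varphi^{p-2}g$, then
$$L(\varphi u)=\varphi^{p-1}L_{\hat g}u,\quad dv_{\hat g}=\varphi^pdv_g,\quad |W_{\hat g}|_{\hat g}=\varphi^{2-p}|W|,\quad m_{\hat g}=\varphi^{-2}m$$
(for the last identity see also \cite{Ha}). So $D(u)$, $|Wu|_r$, $\tau(u)$ and $\mu(u)$ do not change when $(g,u)$ is replaced by $(\hat g,u/\varphi)$.

For $N\geq6$ and $t\geq0$ we define
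$$\begin{array}{lll}
\Phi(t)=t^2,&\displaystyle\gamma_N=\frac{N(N-4)c_N^2}{12(N-6)S},&\mbox{if }N\geq7,\\[3mm]
\Phi(t)=t^2\log(e+1/t),\quad&\displaystyle\gamma_6=\frac1{50S},&\mbox{if }N=6,
\end{array}$$
with $\Phi(0)=0$. We can now state our results.

\begin{thm}\label{t1}
Let $N\geq3$. There are constants $K_N$, depending only on $N$, and $A=A(M,g)$ such that
$$S|u|_p^2\leq Q(u)+K_N|Wu|_r^2+A|u|_1^2$$
for all $u\in H^1(M)$. If $N\leq5$, one can take $K_N=0$.
\end{thm}

\begin{thm}\label{t2}
Let $N\geq6$. Set $s=1$ if $N=6,7$, and $s=\frac{2N}{N+4}$ if $N\geq8$. There is $A=A(M,g)$ such that
$$S|u|_p^2\leq Q(u)+\gamma_N\Phi(\tau(u))|u|_p^2+A|u|_s^2$$
for all $u\in H^1(M)\setminus\{0\}$. The inequality fails for every $A$ if, in the definition of $\tau$, $|W|$ is replaced by a continuous $f\geq0$ with $f<|W|$ at some point.
\end{thm}

\begin{thm}\label{t3}
Suppose that $L$ is positive, and that $3\leq N\leq5$ or $g$ is locally conformally flat. There is $A$, depending only on the conformal class of $g$, such that
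$$S|u|_p^2\leq Q(u)+\left(S^2\mu(u)^2+A\mu(u)^{2+\frac2{N-2}}\right)|u|_p^2$$
for all $u\in H^1(M)\setminus\{0\}$. The inequality fails for every $A$ if, in the definition of $\mu$, $\sqrt m$ is replaced by a continuous $f\geq0$ with $f<\sqrt m$ at some point.
\end{thm}

\begin{rem}
The coefficient $\gamma_N$ is optimal on every manifold with $W\not\equiv0$. The coefficient $S^2$ is optimal on every manifold as in Theorem~\ref{t3}, other than the conformal sphere. We do not determine the best values of $K_N$ and $A$, and we do not claim that the exponents $\frac{2N}{N+4}$ and $2+\frac2{N-2}$ are the best possible.
\end{rem}

\section{Asymptotic behavior of sequences below the Sobolev level}

Fix a small $\delta>0$, depending on $(M,g)$, and a smooth radial cutoff $0\leq\chi\leq1$ with $\chi=1$ for $\rho\leq\delta$ and $\chi=0$ for $\rho\geq2\delta$. For $x\in M$ and $0<\eps\leq\delta$ we define, in the coordinates centered at $x$,
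$$v=\chi U_\eps,\qquad \nu=|\varphi_xv|_p,\qquad B=B_{x,\eps}=\varphi_xv/\nu .$$
Then $|B|_p=1$, $|B|_1\leq C\beta$ and, by (\ref{cnc}), $\nu=1+O(\eps^N)$. We also set
$$\lambda=S\nu^{p-2}=S+O(\eps^N),\qquad E=LB-\lambda B^{p-1}.$$
Let
$$Z^0=B^{p-1},\qquad Z^j=\eps\,\partial_{x_j}(B^{p-1})\ \ (1\leq j\leq N),\qquad Z^{N+1}=\eps\,\partial_\eps(B^{p-1}),$$
where the derivatives in $x$ are taken along the coordinate directions at $x$. At a fixed point of $M$ we have $\partial_{x_j}(\rho^2)=-2y_j+O(\rho^2)$. Hence
\begin{equation}\label{Z}
|Z^j|\leq CU_\eps^{p-1}.
\end{equation}
Moreover, as $\eps\to0$, the functions $\eps^{\frac{N+2}2}Z^j(\eps y)$ converge in $L^r(\R^N)$ to
$$Z^0_\infty=U^{p-1},\qquad Z^j_\infty=-\partial_j(U^{p-1}),\qquad Z^{N+1}_\infty=\partial_\eps(U_\eps^{p-1})|_{\eps=1}.$$

\begin{lem}\label{dec}
Suppose that
\begin{equation}\label{seq}
u_k\geq0,\qquad |u_k|_p=1,\qquad D(u_k)<0,\qquad |u_k|_1\to0 .
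\end{equation}
Along a subsequence there are $x_k\in M$, $\eps_k\to0$ and $t_k\to1$ such that
$$u_k/t_k=B_{x_k,\eps_k}+w_k,\qquad |w_k|_p\to0,\qquad \int Z^jw_k=0\quad(0\leq j\leq N+1).$$
\end{lem}

\begin{proof}
The sequence is bounded in $H^1(M)$ and tends to zero in $L^2(M)$, so $\limsup|\nabla u_k|_2^2\leq S$. By the concentration compactness lemma \cite{Li}, along a subsequence $u_k^p\rightharpoonup\sum a_i\delta_{P_i}$, with $\sum a_i=1$ and $S\sum a_i^{2/p}\leq S$. So there is just one atom $P$, and $|\nabla u_k|^2\rightharpoonup S\delta_P$.

Cut $u_k$ off near $P$ and read it in normal coordinates at $P$. This gives a nonnegative minimizing sequence for $S$ on $\R^N$. Such sequences are precompact up to translations and dilations \cite{Li}, and their limits are translates of the $U_\eps$. Thus the sequence is $o(1)$-close in $L^p$ to $U_{\eps_k'}(\cdot-y_k)$, where $\eps_k'\to0$ and $y_k\to0$. Let $x_k'$ be the point with coordinates $y_k$. The change to conformal normal coordinates at $x_k'$ has bounded second derivatives, and its differential at $y_k$ is asymptotically orthogonal. Therefore $|u_k-B_{x_k',\eps_k'}|_p\to0$.

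For fixed $k$, the function $(x,\eps)\mapsto\int u_kB_{x,\eps}^{p-1}$ is continuous on $M\times(0,\delta]$ and tends to zero uniformly as $\eps\to0$. So it attains its maximum $t_k\leq1$ at some $(x_k,\eps_k)$. Comparing with $(x_k',\eps_k')$ we get $t_k\to1$. Since $|u_k|_1\to0$, this forces $\eps_k\to0$. As $|u_k+B_{x_k,\eps_k}|_p\geq1+t_k$, the uniform convexity of $L^p$ gives $|w_k|_p\to0$.

The definition of $t_k$ gives $\int Z^0w_k=0$. For $j\geq1$ we have $\int Z^ju_k=0$ by maximality, and $\int Z^jB=0$ by differentiating $|B|_p=1$.
\end{proof}

\begin{lem}\label{gap}
Let $Q_0(z)=\int(|\nabla z|^2+az^2)$, with $a\in C(M)$, be coercive. If $x_k\in M$, $\eps_k\to0$ and $z_k\in H^1(M)$, then
$$(p-1)S\int B_{x_k,\eps_k}^{p-2}z_k^2\leq\left(\frac N{N+4}+o(1)\right)Q_0(z_k)+K\sum_{j=0}^{N+1}\left(\int Z^jz_k\right)^2 .$$
\end{lem}

\begin{proof}
By \cite{BE} and \cite{Re}, the first three distinct eigenvalues of $-\Delta z=\Lambda SU^{p-2}z$ in $\dot H^1(\R^N)$ are $1$, $p-1$ and $(p-1)\frac{N+4}N$. The first two eigenspaces together are spanned by the functions $U^{2-p}Z^j_\infty$. So
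\begin{equation}\label{euc}
(p-1)S\int_{\R^N}U^{p-2}z^2\leq\frac N{N+4}\int_{\R^N}|\nabla z|^2+K\sum_j\left(\int_{\R^N}Z^j_\infty z\right)^2 .
\end{equation}

We may assume that $Q_0(z_k)=1$ and pass to subsequences. Then $z_k\rightharpoonup z_0$ in $H^1(M)$, and $\eps_k^{\frac{N-2}2}z_k(\eps_ky)\rightharpoonup z$ in $H^1_{\rm loc}(\R^N)$, with $z\in\dot H^1(\R^N)$. The rescalings of $z_k-z_0$ have the same limit, and
$$1=Q_0(z_0)+|\nabla(z_k-z_0)|_2^2+o(1).$$
Hence $\int_{\R^N}|\nabla z|^2\leq1$. By Rellich's theorem on large balls and H\"older's inequality outside them, $\int B^{p-2}z_k^2\to\int_{\R^N}U^{p-2}z^2$ and $\int Z^jz_k\to\int_{\R^N}Z^j_\infty z$. The lemma follows from (\ref{euc}).
\end{proof}

From now on, given a sequence satisfying (\ref{seq}), we pass to the subsequence of Lemma~\ref{dec}, divide $u_k$ by $t_k$ and omit the index $k$. Thus
$$u=B+w ,$$
and all statements are meant for large $k$. The division is harmless, since our inequalities are homogeneous.

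Fix $\eta=\eta(N)>0$ with $(1+\eta)^2\frac N{N+4}<1$. For $t\in\R$,
$$|1+t|^p\leq1+pt+(1+\eta)\tfrac{p(p-1)}2t^2+K|t|^p .$$
Using $\int B^{p-1}w=0$ and the concavity of $t\mapsto t^{2/p}$, we obtain
\begin{equation}\label{norm}
1\leq|u|_p^2\leq1+(1+\eta)(p-1)\int B^{p-2}w^2+K|w|_p^p\leq1+K|w|_p^2 ,
\end{equation}
and therefore
\begin{equation}\label{exp}
D(u)\geq D(B)+2\int Ew+Q(w)-(1+\eta)(p-1)S\int B^{p-2}w^2-K|w|_p^p .
\end{equation}

The next lemma lets us absorb all subcritical norms of $w$.

\begin{lem}\label{abs}
Let $1\leq q<p$ and $\theta>0$. There is $C=C(M,g,q,\theta)$ such that
$$\beta+|w|_q\leq\theta|w|_p+C|u|_1 .$$
\end{lem}

\begin{proof}
Let $\eps\leq\rho_0\leq\delta$. Integrating $B=u-w$ over $\{\rho<\rho_0\}$ gives
$$c\beta\rho_0^2\leq|u|_1+C\rho_0^{\frac{N+2}2}|w|_p .$$
Since $\frac{N+2}2>2$, a small fixed $\rho_0$ gives the estimate for $\beta$, with any prescribed $\theta$. By interpolation,
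$$|w|_q\leq\tfrac\theta2|w|_p+C|w|_1\leq\tfrac\theta2|w|_p+C|u|_1+C\beta .$$
We conclude by applying the estimate for $\beta$ with a smaller value of $\theta$.
\end{proof}

\begin{lem}\label{low}
We have $D(u)\geq D(B)-K|E|_r^2+\kappa|w|_p^2-C|u|_1^2$.
\end{lem}

\begin{proof}
We apply Lemma~\ref{gap} to $w$, with $Q_0=\|\cdot\|^2$. Since $|w|_p^p=o(\|w\|^2)$, inequality (\ref{exp}) gives
$$D(u)\geq D(B)-2|E|_r|w|_p+\kappa\|w\|^2-C|w|_2^2 .$$
By \cite{A1}, $\|w\|^2\geq\frac S2|w|_p^2-C|w|_2^2$. It remains to use Young's inequality, and Lemma~\ref{abs} with $q=2$.
\end{proof}

\section{Proof of the main theorems}

We first estimate the terms which involve only the bubble.

\medskip
\emph{Estimate for $E$:} For a radial function $f$, the Laplacian of $g_x$ is $\Delta f+f'\partial_\rho\log\sqrt{\det g_x}$, where $\Delta$ is the Euclidean Laplacian. So $L_{g_x}(\chi f)=-\chi\Delta f+Tf$, where $T$ is a linear first order operator supported in $\{\rho\leq2\delta\}$. By (\ref{cnc}),
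\begin{equation}\label{T}
|Tf-c_NR_x\chi f|\leq C\rho^{2N-2}(|f|+\rho|f'|).
\end{equation}
It follows that
\begin{equation}\label{E}
E=\nu^{-1}\varphi_x^{p-1}\left(TU_\eps+O(\beta\eps^2)\right)=\nu^{-1}\varphi_x^{p-1}\left(c_NR_xv+O(\beta)\right).
\end{equation}

\emph{Estimate for $D(B)$:} Since $D(B)=\lambda-S+\int EB$, we get
\begin{equation}\label{DB}
D(B)=c_N\int_{\R^N}R_xv^2\,dy+O(\beta^2).
\end{equation}
If $N\leq5$, then $R_x=O(\rho^2)$ and $v\leq K\beta\rho^{2-N}$ give $|D(B)|+|E|_r^2\leq C\beta^2$. For $N\geq6$ we prove in the Appendix that
\begin{equation}\label{key}
|D(B)|+|E|_r^2\leq K|WB|_r^2+C\beta^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t1}]
Consider a sequence satisfying (\ref{seq}). If $N\geq6$, then Lemma~\ref{low}, (\ref{key}) and $|WB|_r\leq|Wu|_r+C|w|_r$ yield
$$D(u)\geq-K_N|Wu|_r^2+\kappa|w|_p^2-C\left(\beta^2+|w|_r^2+|u|_1^2\right),$$
where $K_N$ depends only on $N$. If $N\leq5$, the same holds with $K_N=0$. By Lemma~\ref{abs},
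\begin{equation}\label{c1}
D(u)+K_N|Wu|_r^2+C|u|_1^2\geq0 .
\end{equation}

Suppose that the theorem is false with this $K_N$. Then there are $u_k$ with $|u_k|_p=1$ and $D(u_k)+K_N|Wu_k|_r^2+k|u_k|_1^2<0$. We may replace $u_k$ by $|u_k|$. Since $D(u_k)\geq-C$, we have $|u_k|_1\to0$. So (\ref{seq}) holds, and (\ref{c1}) gives a contradiction for large $k$.
\end{proof}

For the next two estimates let $N\geq6$. We set $\ell=\log(1/\eps)$ if $N=6$, $\ell=1$ if $N\geq7$, and $\omega=|B|_s^2$. As $\eps\to0$, $\omega$ is comparable to $\eps^4$, $\eps^5$, $\eps^6|\log\eps|^{3/2}$ or $\eps^6$, according as $N=6$, $7$, $8$ or $N\geq9$. Integration in polar coordinates, together with (\ref{cnc}) and (\ref{E}), gives
\begin{equation}\label{om}
\beta^2+\eps^6\ell^4+|E|_r^2+\int_{\R^N}\rho^4v^2\,dy\leq C\omega,\qquad \omega=o(\eps^4\ell),\qquad |B|_r\leq C\eps^2\ell .
\end{equation}
We also have
$$I:=\int_{\R^N}U^2=\frac S{c_NN(N-4)},\qquad \int_{\R^N}v^2\,dy=I\eps^2+O(\beta^2),$$
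and
$$\int_{\R^N}\rho^2v^2\,dy=\begin{cases}\frac N{N-6}I\eps^4+O(\beta^2)&\mbox{if }N\geq7,\\[1mm] 6I\eps^4\log(1/\eps)+O(\beta^2)&\mbox{if }N=6.\end{cases}$$

\emph{Second estimate for $D(B)$:} Let $\tau_0=I|W(x)|\eps^2$. By (\ref{cnc}), the average of $R_x$ over the sphere of radius $\rho$ is $-\frac1{12N}|W(x)|^2\rho^2+O(\rho^4)$. If $N=6$, then $\Phi(\tau_0)=2\tau_0^2\log(1/\eps)+O(\eps^4)$, uniformly in $x$. Substituting in (\ref{DB}), we obtain in all cases
\begin{equation}\label{DB2}
D(B)=-\gamma_N\Phi(\tau_0)+O(\omega).
\end{equation}

\emph{Estimate for $\tau(u)$:} The function $|W_{g_x}|$ need not be smooth. However, the components of $W_{g_x}$ are smooth and $g_x$ is Euclidean up to $O(\rho^2)$, so the triangle inequality gives
$$|W_{g_x}|(y)+|W_{g_x}|(-y)\geq2|W(x)|-C\rho^2 .$$
Hence $\int|W|B^2\geq\tau_0-C\eps^4\ell$. From $u^2\geq B^2+2Bw$, (\ref{norm}) and (\ref{om}),
$$\tau(u)\geq\tau_0-C\eps^2\ell\left(\eps^2+|w|_p\right).$$
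The function $\Phi$ is increasing, and $\Phi'\leq C\eps^2\ell$ on $[0,\tau_0]$. Therefore
\begin{equation}\label{Phi}
\Phi(\tau(u))\geq\Phi(\tau_0)-C\eps^4\ell^2\left(\eps^2+|w|_p\right).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t2}]
If the inequality fails for $A=k$, for every $k$, we obtain as before a sequence satisfying (\ref{seq}). We combine Lemma~\ref{low}, (\ref{om}), (\ref{DB2}), (\ref{Phi}) and $|u|_p\geq1$. With Young's inequality, they give
$$D(u)+\gamma_N\Phi(\tau(u))|u|_p^2\geq\tfrac\kappa2|w|_p^2-C\omega-C|u|_1^2 .$$
Now $\omega\leq2|u|_s^2+2|w|_s^2$. By Lemma~\ref{abs}, the right hand side is at least $-C|u|_s^2$. This is a contradiction for large $k$.

Suppose now that $|W|$ is replaced by $f$, and that $f(x)<|W(x)|$. The modified functional satisfies $\tau(B_{x,\eps})=I\eps^2(f(x)+o(1))$. By (\ref{om}) and (\ref{DB2}),
$$\lim_{\eps\to0}\frac{D(B)+\gamma_N\Phi(\tau(B))+A|B|_s^2}{\eps^4\ell}$$
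is a positive multiple of $f(x)^2-|W(x)|^2$. So the inequality fails for small $\eps$. The same test functions show that $\gamma_N$ cannot be decreased if $W(x)\neq0$.
\end{proof}

In the rest of this section we assume the hypotheses of Theorem~\ref{t3}. Then $Q$ is coercive, and
\begin{equation}\label{R}
|R_x|\leq C\rho^{N-3}.
\end{equation}
For $N\leq5$ this follows from (\ref{cnc}). For $N\geq6$ and $W\equiv0$, it follows from (\ref{a1}) and (\ref{a2}) in the Appendix.

\medskip
\emph{Estimate for the Green function:} We have $L(\varphi_x\chi\Gamma)=\delta_x+e_x$, where $e_x=\varphi_x^{p-1}T\Gamma$. Thus
$$G_x=\varphi_x\chi\Gamma+F_x,\qquad F_x=-L^{-1}e_x .$$
We claim that the functions $F_x$ are uniformly Lipschitz. In particular $m(x)=F_x(x)$.

If $N\neq5$, then $e_x$ is uniformly bounded, by (\ref{T}), (\ref{cnc}), (\ref{a1}) and (\ref{a2}). The claim follows from elliptic regularity. If $N=5$, then $T\Gamma=P(y)\rho^{-3}+O(1)$, with $P$ a quadratic form. On $\R^5$ we have $\Delta\rho=4\rho^{-1}$, and $\Delta(P_0\rho^{-1})=-6P_0\rho^{-3}$ for every harmonic quadratic form $P_0$. So there is a quadratic form $P_1$ such that $\psi=P_1\rho^{-1}$ solves $-\Delta\psi=P\rho^{-3}$. The function $\psi$ is Lipschitz and $L(F_x+\varphi_x\chi\psi)$ is bounded. This proves the claim.

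The function $m$ is of class $C^1$. Indeed, for $x$ near $x_0$, pull back by diffeomorphisms of $M$ which depend smoothly on $x$ and identify the charts at $x_0$ and $x$ on $\{\rho\leq2\delta\}$. The pulled back operators $L$ are invertible and depend smoothly on $x$. The coefficients of $T$ are smooth in $(x,y)$, so their $x$-derivatives also vanish at $y=0$ to the orders in (\ref{T}) and (\ref{R}). Hence the pullback of $e_x$ is a $C^1$ function of $x$ with values in $L^q$, for $\frac N2<q<N$. Consequently the pullback of $F_x$ is a $C^1$ function of $x$ with values in $W^{2,q}\subset C(M)$.

\medskip
\emph{Estimate for $H:=-L^{-1}E$:} The function $f=U_\eps-\beta\Gamma$ satisfies
$$|f|+\rho|f'|\leq K\beta\rho^{2-N}\min\{1,\eps^2\rho^{-2}\}.$$
By (\ref{T}), (\ref{E}) and (\ref{R}),
$$|E-\beta e_x|\leq C\beta\rho^{-1}\min\{1,\eps^2\rho^{-2}\}.$$
The right hand side is radially decreasing, so its Newtonian potential is largest at the origin, where it is $O(\beta\eps)$. Since $G_x\leq C\,{\rm dist}(x,\cdot)^{2-N}$ for all $x$, we get $H=\beta F_x+O(\beta\eps)$. Hence
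\begin{equation}\label{H}
H=\beta\left[m(x)+O(\eps+{\rm dist}(x,\cdot))\right],\qquad |H|\leq C\beta .
\end{equation}
By scaling,
\begin{equation}\label{mom}
\int B^{p-1}=\frac\beta S+O(\beta\eps),\qquad \int\rho B^{p-1}\leq C\beta\eps,\qquad \int B^{p-2}+|B^{p-2}|_r^2\leq C\eps .
\end{equation}
In particular,
\begin{equation}\label{BH}
\lambda\int B^{p-1}H=\beta^2m(x)+O(\eps^{N-1}).
\end{equation}
Now $Q(H)=-\int EH$ and $B+H=\lambda L^{-1}(B^{p-1})$. Using the symmetry of $L^{-1}$,
\begin{equation}\label{DH}
\begin{aligned}
D(B)-Q(H)&=\lambda-S+\int E(B+H)=\lambda-S-\lambda\int B^{p-1}H\\
&=-\beta^2m(x)+O(\eps^{N-1}).
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t3}]
On the conformal sphere $D\geq0$, and there is nothing to prove. Otherwise $\min m>0$, and $\sqrt m$ is Lipschitz. Suppose that, for every $k$, the inequality with $A=k$ fails for some $u_k\geq0$ with $|u_k|_p=1$. Then $\mu(u_k)\to0$, so $|u_k|_{p-1}\to0$ and (\ref{seq}) holds. We write $u=B+w$ as in Section~3, and set
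$$z=w-H .$$

Completing the square, $2\int Ew+Q(w)=Q(z)-Q(H)$. By (\ref{H}) and (\ref{mom}),
$$\int B^{p-2}w^2\leq(1+\eta)\int B^{p-2}z^2+C\eps^{N-1},\qquad |w|_p^p\leq o(\|z\|^2)+C\eps^N .$$
By (\ref{Z}), $\int Z^jz=-\int Z^jH=O(\beta^2)$, and $\beta^4\leq C\eps^{N-1}$ because $N\geq3$. We insert these estimates and (\ref{DH}) in (\ref{exp}), and apply Lemma~\ref{gap} to $z$ with $Q_0=Q$. By the choice of $\eta$,
\begin{equation}\label{Du}
D(u)\geq-\beta^2m(x)+c\|z\|^2-C\eps^{N-1}.
\end{equation}

By convexity, $u^{p-1}\geq B^{p-1}+(p-1)B^{p-2}(H+z)$. So (\ref{H}) and (\ref{mom}) give
\begin{equation}\label{mu}
S\int\sqrt m\,u^{p-1}\geq\beta\sqrt{m(x)}-C\left(\beta\eps+\eps^{1/2}\|z\|\right).
\end{equation}
If $a$, $b$, $X\geq0$ and $X\geq a-b$, then $X^2\geq a^2-2ab$. Using also (\ref{norm}),
$$S^2\mu(u)^2|u|_p^2\geq\beta^2m(x)-C\left(\beta^2\eps+\beta\eps^{1/2}\|z\|+\beta^2|w|_p^2\right).$$
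We add this to (\ref{Du}). Since $|w|_p\leq C(\|z\|+\beta)$ and $\beta^2\eps\leq C\eps^{N-1}$,
\begin{equation}\label{fin}
D(u)+S^2\mu(u)^2|u|_p^2\geq c\|z\|^2-C\eps^{N-1}.
\end{equation}
The left hand side is negative, so $\eps^{1/2}\|z\|\leq C\beta\eps$. Then (\ref{mu}) gives $\mu(u)\geq c\beta$, and hence $\mu(u)^{2+\frac2{N-2}}\geq c\eps^{N-1}$. By our assumption, the left hand side of (\ref{fin}) is less than $-ck\eps^{N-1}$. This contradicts (\ref{fin}) for large $k$. The inequality is conformally invariant, so $A$ depends only on the conformal class.

Suppose now that $\sqrt m$ is replaced by $f$, and that $f(x)^2<m(x)$. We test with $V=B+H$, centered at $x$. Since $LV=\lambda B^{p-1}$, we have $Q(V)=\lambda\int B^{p-1}V$. Also $|V|_p\geq\int B^{p-1}V$. By (\ref{BH}),
$$\frac{Q(V)}{|V|_p^2}\leq\frac\lambda{1+\int B^{p-1}H}=S-\beta^2m(x)+o(\beta^2).$$
Moreover $|V|_p\to1$ and
$$\int\left||V|^{p-1}-B^{p-1}\right|\leq C\int\left(B^{p-2}|H|+|H|^{p-1}\right)=o(\beta).$$
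So the modified functional satisfies $S\mu(V)=\beta(f(x)+o(1))$, and the inequality fails for small $\eps$.
\end{proof}

\section*{Appendix: The estimate for $D(B)$ and $E$ in terms of $W$}

Let $N\geq6$. We prove (\ref{key}). Denote by $\mathcal W(h)$ the linearization of the Weyl tensor at the Euclidean metric, in the direction of a symmetric tensor $h$. We need the following fact (see \cite{Br}), whose proof we include.

\medskip
\noindent\emph{If the entries of $h$ are homogeneous polynomials of degree $d\geq2$, and ${\rm tr}\,h=0$, $h(y)y=0$ and $\mathcal W(h)=0$, then $h=0$.}
\medskip

Since $\mathcal W(h)=0$ and $N\geq4$, the second Bianchi identity shows that the linearized Schouten tensor is a Codazzi tensor, and hence a Hessian. So, for some homogeneous polynomial $f$ of degree $d$, the tensor $h_{ij}+f\delta_{ij}$ has zero linearized curvature. By Saint-Venant's theorem,
$$h_{ij}=\partial_iX_j+\partial_jX_i-f\delta_{ij},$$
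with $X$ a homogeneous polynomial vector field of degree $d+1$. The other two conditions on $h$ read
$$2\,{\rm div}X=Nf,\qquad d\,X+\nabla(y\cdot X)=fy .$$
Taking the scalar product of the second equation with $y$ gives $(2d+2)\,y\cdot X=\rho^2f$. Taking its divergence then gives
$$\Delta(\rho^2f)=(d+1)\left[4-(d-2)(N-2)\right]f .$$
On homogeneous polynomials of degree $d$, the map $f\mapsto\Delta(\rho^2f)$ has eigenvalues $(2j+2)(N+2d-2j)$, $0\leq j\leq d/2$. They all exceed $4(d+1)$. Thus $f=0$, $y\cdot X=0$ and $X=0$, which proves the fact.

Now write $g_x=\exp h$ in the coordinates centered at $x$. We have $h=O(\rho^2)$. The Gauss lemma gives $h(y)y=0$, and (\ref{cnc}) gives ${\rm tr}\,h=O(\rho^{2N})$. Let $h^{(d)}$, $2\leq d\leq N$, be the homogeneous terms of the Taylor expansion of $h$. Each of them is trace free and satisfies $h^{(d)}(y)y=0$. With a fixed norm on polynomials, define
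$$\sigma(\rho)=\sum_{d=2}^N|h^{(d)}|\rho^{d-2}.$$
Then $\sigma\leq C$ and
$$|\partial^jh|\leq K\rho^{2-j}\sigma(\rho)+C\rho^{N+1-j},\qquad j=0,1,2 .$$
By taking $\delta$ small, we can make $|h|$ and $\rho^2\sigma$ smaller than any given dimensional constant on $\{\rho\leq2\delta\}$. The curvature of $g_x$ differs from its linearization by at most $K(|h||\partial^2h|+|\partial h|^2)$. Hence
$$\Big|R_x-\sum_d\partial_i\partial_jh^{(d)}_{ij}\Big|+\Big|W_{g_x}-\sum_d\mathcal W(h^{(d)})\Big|\leq K\rho^2\sigma^2+C\rho^{N-1}.$$

We have $y_i\partial_jh^{(d)}_{ij}=\partial_j(y_ih^{(d)}_{ij})-{\rm tr}\,h^{(d)}=0$. By the divergence theorem, $\partial_i\partial_jh^{(d)}_{ij}$ has zero average on balls, and so on spheres, centered at the origin. If $\overline R_x(\rho)$ denotes the spherical average of $R_x$, it follows that
\begin{equation}\label{a1}
|R_x|\leq K\sigma+C\rho^{N-1},\qquad |\overline R_x|\leq K\rho^2\sigma^2+C\rho^{N-1}.
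\end{equation}

Let $\Omega_t=\{t/2<\rho<t\}$, for $0<t\leq2\delta$. Consider the finite dimensional space of trace free symmetric polynomial tensors $\tilde h$, with terms of degrees $2$ to $N$, such that $\tilde h(y)y=0$. By the fact above, $\|\mathcal W(\tilde h)\|_{L^r(\Omega_1)}$ is a norm on this space. We apply the equivalence of norms to $\tilde h=\sum_dt^{d-2}h^{(d)}$ and absorb the term $Kt^2\sigma(t)^2$. The result is
\begin{equation}\label{a2}
\sigma(t)\leq Kt^{-N/r}\|W_{g_x}\|_{L^r(\Omega_t)}+Ct^{N-1}.
\end{equation}

Let $t_j=2^{-j}\delta$ and $a_j=\sigma(t_j)U_\eps(t_j)t_j^{N/r}$, for $j\geq0$. On $\Omega_{t_j}$ we have $\sigma\leq\sigma(t_j)$ and $U_\eps(t_j)\leq U_\eps\leq KU_\eps(t_j)$. From (\ref{a2}),
$$a_j\leq K\|W_{g_x}U_\eps\|_{L^r(\Omega_{t_j})}+C\beta t_j .$$
By the conformal invariance of $|WB|_r$, this gives $\|a\|_{\ell^r}\leq K|WB|_r+C\beta$. The region $\{\rho>\delta\}$ contributes $O(\beta)$ to $|E|_r$ and $O(\beta^2)$ to $D(B)$. Since $2N/r=N+2$, estimates (\ref{E}), (\ref{DB}) and (\ref{a1}) yield
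$$|E|_r\leq K\|a\|_{\ell^r}+C\beta,\qquad |D(B)|\leq K\|a\|_{\ell^2}^2+C\beta^2 .$$
Finally $\|a\|_{\ell^2}\leq\|a\|_{\ell^r}$, because $r<2$. This proves (\ref{key}).

\end{document}
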